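\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak S}
\newcommand{\rdS}{\overline{\mathscr S}_q(\fS)}
\newcommand{\cA}{\mathscr A}
\newcommand{\wR}{\widetilde R}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title[Cluster structure of reduced L\^e--Roger--Yang skein algebras]
{A short proof of the generalized quantum cluster structure of reduced
L\^e--Roger--Yang skein algebras}
\author{Claude}
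\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Wang that the reduced
L\^e--Roger--Yang skein algebra of a quasi-triangulable punctured surface is a
generalized quantum cluster algebra. Three local skein identities, together with
reflection invariance, yield both the exchange relations and the compatibility of
the seeds. Loops are extracted from products of two arcs with at most four
crossings. The proof works over every ground ring, and it also covers surfaces of
positive genus with one boundary puncture and no other punctures or boundary
circles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground ring $R$ is a commutative domain in which a unit $q^{1/2}$
has been fixed.

\subsection{Reduced L\^e--Roger--Yang skein algebras}
The Kauffman bracket skein algebra of a surface has two well-known extensions by
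arcs. In L\^e's stated skein algebra \cite{Le}, arcs end on boundary edges and
carry signs there. In the algebra of Roger and Yang \cite{RY}, they end at
decorated punctures, modelled here by boundary circles. Bloomquist, Karuo and L\^e
\cite{BKL} combined the two constructions. We study the reduced version $\rdS$ of
their algebra, which is recalled in \S\ref{sec:skein}.

\subsection{Generalized quantum cluster algebras}
Chekhov and Shapiro \cite{CS} replaced the exchange binomials of a cluster algebra
by longer polynomials. Bai, Chen, Ding and Xu \cite{BCDX} quantized this
construction along the lines of Berenstein and Zelevinsky \cite{BZ}. A seed then
consists of a cluster $A$, coefficient strings $\mathbf h$, and a compatible pair
of matrices $(\Lambda,B)$; see \S\ref{sec:cluster}.

\subsection{Generalized quantum cluster structures on reduced skein algebras}
For surfaces with at least two boundary punctures and no interior punctures or
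boundary circles, $\rdS$ is a quantum cluster algebra by work of Muller \cite{Mu}
and L\^e--Yu \cite{LY}. Huang and Wang \cite{HW} allowed interior punctures and
boundary circles. They attach a quadruple
$\mathbf s(\Delta)=(A^\Delta,\mathbf h^\Delta,\Lambda^\Delta,B^\Delta)$ to each
quasi-triangulation $\Delta$; see \S\ref{sec:main}. Our purpose is to give a
shorter proof of their first main result \cite[Proposition~1.1 and
Theorem~1.2]{HW}, which consists of the next two statements.

\begin{proposition}[Proposition~\ref{prop:seed}, Theorem~\ref{thm:main}]
\label{intro:seed}
For every quasi-triangulation $\Delta$ of a quasi-triangulable punctured surface
$\fS$, the quadruple $\mathbf s(\Delta)$ is a generalized quantum seed in
$\Frac(\rdS)$. Flipping $\Delta$ at an interior arc mutates $\mathbf s(\Delta)$ at
that arc.
\end{proposition}

Write $\cA_q(\fS)$ for the generalized quantum cluster algebra of these seeds.

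\begin{theorem}[Theorem~\ref{thm:main}, Corollary~\ref{cor:bij}]\label{intro:main}
For every quasi-triangulable punctured surface,
\[
\rdS=\cA_q(\fS).
\]
Moreover, there are canonical bijections, under which flips become mutations,
between
\begin{enumerate}[label={\rm(\alph*)}]
\item interior admissible arcs and exchangeable cluster variables;
\item boundary edges and frozen cluster variables;
\item peripheral loops and coefficients;
\item quasi-triangulations and clusters.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:conventions}
Our class of surfaces is slightly larger than that of \cite{HW}: a component of
positive genus may have a single boundary puncture and no other puncture or
boundary circle. We also make two conventions explicit, both of which the
statement requires. First, an arc cutting off a monogon with just one boundary
circle is not admissible, as in the orbifold model used in \cite{HW}. Second, the
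peripheral loop of a once-punctured monogon counts as a coefficient, although that
surface has no exchange relations.
\end{remark}

\subsection{The proof and its relation to earlier work}
In \cite{HW}, compatibility and the exchange relations are established by two
separate case analyses. Both depend on the weights of the neighbouring arcs and on
which of their endpoints coincide. We replace them by one argument. After each
pending arc is replaced by the arc enclosing it, a flip takes place in a square or
in a bigon with one hole. A skein identity there gives the exchange relation up to
a common power of $q^{1/2}$. Reflection invariance determines this power, and
comparing coefficients then gives compatibility. No entry of $\Lambda^\Delta$ is
ever computed. For the inclusion $\rdS\subset\cA_q(\fS)$ we expand one product of
two arcs for each loop or circle arc. Neither the $\mathcal A$-quantum trace nor a
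finite generation theorem is needed.

Several ingredients come from earlier work. The normalized diagrams of
\S\ref{sec:positive} are Muller's \cite{Mu}. Quantum tori and flips in the
presence of holes were studied by L\^e and Paprocki \cite{LP}. Fixing powers of
$q$ by reflection is a standard device \cite[\S2]{BKL}. Reading compatibility off
an exchange relation reverses a computation in \cite{BZ}, and a similar deduction
appears in \cite{KKKO}.

At $q=1$, loops were shown to lie in the cluster algebra in
\cite[Proposition~4.5]{MSW} and \cite[Lemma~7.1]{FT} when there are at least two
marked points. Lemma~\ref{lem:collar}(i) is a quantum form of that argument. The
case of one marked point is harder, and was settled at $q=1$ by Canakci, Lee and
Schiffler \cite{CLS} and by Canakci and Tumarkin \cite{CT}. The products in
Lemma~\ref{lem:collar}(ii) and (iii) have the same shape as the products $U_1U_2$
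and $V_1V_2$ of \cite{CLS}, which are computed there for particular curves by snake
graph calculus.

The later results of \cite{HW}, on Frobenius maps and centers, are not reproved
here.

\section{Reduced L\^e--Roger--Yang skein algebras}\label{sec:skein}

This section fixes conventions and states the results that we quote. It then
describes the algebra in terms of diagrams without states.

\subsection{Punctured surfaces and stated tangles}
A \textbf{punctured surface} $\fS$ is a compact oriented surface with finitely many
points removed. We refer to the boundary punctures as \textbf{marked points}. Each
component of $\partial\fS$ is an open interval, called a \textbf{boundary edge}, or
a \textbf{boundary circle}. A \textbf{hole} is an interior puncture or a boundary
circle. Boundary edges are drawn horizontally, with the surface above them.

We call $\fS$ \textbf{quasi-triangulable} if each component has a marked point and
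is not an empty monogon, an empty bigon, or a monogon whose only hole is a boundary
circle. This is assumed from now on.

Let $\wR$ be the ring of Laurent polynomials over $R$ in variables $v^{1/2}$, one
for each boundary circle $v$. A \textbf{stated tangle} is a framed tangle in
$\fS\times(-1,1)$ whose ends over each component of $\partial\fS$ have distinct
heights, with a sign at each end over a boundary edge. Tangles are drawn with
vertical framing. The L\^e--Roger--Yang skein algebra is the $\wR$-span of their
isotopy classes, with $DD'$ given by stacking $D$ over $D'$, modulo the relations
below. In (R3)--(R5) the two ends are consecutive in height. In (R4) and (R5) the
right end is the higher one, and states are listed from left to right.
\begin{enumerate}[label=(R\arabic*)]
\item A crossing equals $qD_L+q^{-1}D_R$. In the smoothing $D_L$ (resp.\ $D_R$), a
traveller arriving on the upper strand turns left (resp.\ right).
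\item A contractible loop equals $-q^2-q^{-2}$. A loop parallel to a boundary
circle equals $q+q^{-1}$.
\item Two ends on a boundary circle $v$ equal $v^{-1}(q^{1/2}D_L+q^{-1/2}D_R)$. In
$D_L$ (resp.\ $D_R$) the strands are joined so that a traveller arriving on the
upper one passes to the left (resp.\ right) of $v$.
\item A trivial arc on a boundary edge equals $q^{-1/2}$ if its states are $(-,+)$,
and $0$ if its states agree.
\item For two ends on a boundary edge,
$(+,-)=q^2(-,+)+q^{-1/2}(\text{the two ends joined})$.
\end{enumerate}
A \textbf{bad arc} is a small arc around a marked point, with state $+$ to the left
of the point and state $-$ to its right. The \textbf{reduced} algebra $\rdS$ is the
quotient by the ideal that the bad arcs generate. The \textbf{peripheral loop}
$\alpha_p$ around an interior puncture $p$ is central.

A diagram is \textbf{simple} if it has no crossings, at most one end on each
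boundary circle, and no component of the kinds in (R2) and (R4). We quote four
facts.
\begin{enumerate}[label=(F\arabic*)]
\item The relations rewrite any stated tangle as a combination of simple diagrams
whose heights increase, and whose states weakly increase, from left to right on
each edge. Those containing a bad arc vanish in $\rdS$, and the others form an
$\wR$-basis \cite[Theorems~3.6 and~3.11]{BKL}.
\item The algebra $\rdS$ embeds in a quantum torus over $\wR$ \cite[\S5]{BKL}. In
particular it lies in a skew field $K$.
\item For $R=\mathbb Z[q^{\pm1/2}]$, reversing all heights defines a ring
anti-involution, the \textbf{reflection}, which inverts $q^{1/2}$ and fixes each
$v^{1/2}$ \cite{BKL}.
\item Take two ends on an edge that are consecutive in height. If their states are
$(+,+)$, the diagram with the right end higher is $q$ times the one with the left
end higher. If their states are $(-,+)$, the two diagrams also differ by a power of
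$q$ \cite[Lemma~2.4]{Le}.
\end{enumerate}
An identity between diagrams over $\mathbb Z[q^{\pm1/2}]$ specializes to every $R$.
We may therefore use the reflection to prove such identities.

\subsection{Positive diagrams}\label{sec:positive}
A \textbf{positive diagram} $D$ is a tangle diagram whose ends lie at marked points
or on boundary circles, with a height order on each circle. Choose a height order
at each marked point, move the ends there slightly to the left onto a boundary
edge, and give them the state $+$. Call the resulting stated tangle $D_+$, and put
\[
\val D=q^{-\epsilon/2}\Bigl(\prod v^{1/2}\Bigr)D_+ .
\]
The product has one factor for each end on a boundary circle $v$. The integer
$\epsilon$ is a sum over pairs of ends at a common marked point: a pair contributes
$1$ if its higher end is clockwise from its lower end, and $-1$ otherwise. By (F4),
$\val D$ does not depend on the chosen orders. The following rules are immediate
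from the definition and (F1).
\begin{enumerate}[label=(P\arabic*)]
\item If $D/D'$ denotes $D$ drawn over $D'$, then
$\val D\val{D'}=q^{\Lambda(D,D')/2}\val{D/D'}$. Here $\Lambda(D,D')$ is the
contribution to $\epsilon$ of the pairs with one end in $D$ and one in $D'$.
\item The values $\val D$ satisfy (R1), (R2), and (R3) without the factor $v^{-1}$.
If a component of $D$ cuts off an empty monogon, then $\val D=0$.
\item The values of the simple positive diagrams, taken up to isotopy, are
reflection invariant and linearly independent over $\wR$.
\end{enumerate}
By (P1), the value of a simple diagram is a power of $q^{1/2}$ times the product of
the values of its components.

For a boundary edge $e$, pushed into the surface, put $A_e=\val e$. Up to a power
of $q^{1/2}$, this is the positively stated small arc around the left endpoint of
$e$. It is invertible by the local computation in \cite[Proposition~7.4]{CL}. The
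next lemma is known \cite{LY}, \cite[Proposition~3.1]{KMW}, and we include its
short proof.

\begin{lemma}\label{lem:positive}
The $\wR$-algebra $\rdS$ is generated by the values of simple positive diagrams and
the elements $A_e^{-1}$.
\end{lemma}

\begin{proof}
Let $D$ be a basis diagram with a negative end on $e$. Its leftmost end on $e$ is
then negative, and is the lowest one. Stack $D$ over the positive small arc $C$
around the left endpoint $m$ of $e$, making the end of $C$ to the right of $m$ its
higher end. Apply (R5) to these two ends. The first term has a bad arc as a factor,
so it vanishes. Hence $DA_e$ is a unit multiple of a tangle with fewer negative
ends. The rewriting in (F1) never adds negative ends, so the lemma follows by
induction on their number.
\end{proof}

\subsection{Quasi-triangulations and quantum tori}
A \textbf{pending arc} is an embedded arc from a marked point to a boundary circle.
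An \textbf{admissible arc} is a pending arc, or an embedded arc between marked
points that cuts off neither an empty monogon nor a monogon whose only hole is a
boundary circle. Boundary edges are admissible; the other admissible arcs are
called \textbf{interior}. Arcs are taken up to isotopy, and we put
$A_\gamma=\val\gamma$. A \textbf{quasi-triangulation} $\Delta$ is a maximal set of
admissible arcs that are disjoint away from marked points and have at most one end
on each boundary circle.

For a pending arc $\gamma$, let $\hat\gamma$ be the arc that closely encloses
$\gamma$ and its circle. For other arcs put $\hat\gamma=\gamma$. Apply (R3) to two
parallel copies of a pending arc. One term vanishes, and the other is a power of
$q^{1/2}$ times $\val{\hat\gamma}$. By reflection invariance,
\begin{equation}\label{eq:square}
A_\gamma^2=\val{\hat\gamma}\qquad(\gamma\text{ pending}).
\end{equation}

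We quote one topological fact, from \cite[\S4, in particular Lemma~4.1 and
Theorem~4.2]{FST}. To pass to the language used there, regard each hole as an
orbifold point, and each arc enclosing a single hole as a pending arc to it.
\begin{enumerate}[label=(F\arabic*),start=5]
\item Every admissible arc belongs to a quasi-triangulation $\Delta$. The arcs
$\hat\gamma$, $\gamma\in\Delta$, cut $\fS$ into triangles and monogons with one
hole. Each interior arc of $\Delta$ can be replaced by exactly one other arc to
give a new quasi-triangulation. These \textbf{flips} connect all
quasi-triangulations.
\end{enumerate}

For distinct $\beta,\gamma\in\Delta$ put
$\Lambda^\Delta_{\beta\gamma}=\Lambda(\beta,\gamma)$, and let the diagonal entries
be zero. We regard $\Lambda=\Lambda^\Delta$ as a skew-symmetric form on
$\mathbb Z^\Delta$, whose standard basis is written $(\be_\gamma)$. By (P1),
$A_\beta A_\gamma=q^{\Lambda_{\beta\gamma}}A_\gamma A_\beta$. The Weyl-normalized
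monomials $A(c)\in K$, $c\in\mathbb Z^\Delta$, are defined by
\begin{equation}\label{eq:torus}
A(\be_\gamma)=A_\gamma,\qquad A(c)A(d)=q^{\Lambda(c,d)/2}A(c+d).
\end{equation}

For $c\in\mathbb N^\Delta$, form a simple diagram $D_c$ by taking $c_\gamma$ copies
of each $\gamma$, and then replacing as many pairs of copies of each pending arc
$\gamma$ as possible by $\hat\gamma$. Put
$\mathcal R=\wR[\alpha_p\mid p\text{ an interior puncture}]$.

\begin{lemma}\label{lem:monomials}
We have $A(c)=\val{D_c}$ for $c\in\mathbb N^\Delta$. The monomials $A(c)$,
$c\in\mathbb Z^\Delta$, are linearly independent over $\mathcal R$.
\end{lemma}

\begin{proof}
By (P1) and \eqref{eq:square}, $A(c)$ and $\val{D_c}$ differ by a power of
$q^{1/2}$. Both are reflection invariant, so they are equal. The unions of the
$D_c$ with peripheral loops are distinct simple diagrams, so (P3) gives
independence for $c\in\mathbb N^\Delta$. Multiplying by a monomial reduces the
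general case to this one.
\end{proof}

Thus the $A(c)$ span a quantum torus over the polynomial ring $\mathcal R$. It is
an Ore domain, and we write $F_\Delta\subset K$ for its skew field of fractions.

\section{Generalized quantum cluster algebras}\label{sec:cluster}

We recall the definitions of \cite{BCDX}, with coefficients in $\mathcal R$ as in
\cite{HW}. Fix a finite set $J$ and a subset $J_0$ of exchangeable indices. Write
$[t]_+=\max(t,0)$, applied entrywise to vectors.

\begin{definition}
A \textbf{generalized quantum seed} in a skew field $F$ is a quadruple
$(A,\mathbf h,\Lambda,B)$ with the following properties.
\begin{itemize}
\item The \textbf{cluster} $A=(A_j)_{j\in J}$ and its inverses generate a quantum
torus \eqref{eq:torus} over $\mathcal R$, with matrix $\Lambda$ and skew field of
fractions $F$.
\item The integer $J\times J_0$ matrix $B$, with columns $b_k$, is
\textbf{compatible} with $\Lambda$. This means that
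$\Lambda(b_k,\be_j)=d_k\delta_{jk}$ for some positive integers $d_k$.
\item For $k\in J_0$, the \textbf{string} $\mathbf h_k=(h_{k,0},\dots,h_{k,\ell_k})$
is a palindrome in $\mathcal R$ with $h_{k,0}=1$, and $\ell_k$ divides $b_k$. Its
inner entries are the \textbf{coefficients}.
\end{itemize}
\end{definition}

For $k\in J_0$ and $0\le r\le\ell_k$, put
$c_r=r[b_k/\ell_k]_++(\ell_k-r)[-b_k/\ell_k]_+$. The \textbf{mutation} $\mu_k$
keeps $\mathbf h$ and the $A_j$ with $j\ne k$. It replaces $A_k$ and the $k$th row
and column of $\Lambda$ according to
\begin{equation}\label{eq:mutA}
A_k'=\sum_{r=0}^{\ell_k}h_{k,r}A(c_r-\be_k),\qquad
\Lambda'_{kj}=\Lambda(c_0-\be_k,\be_j)\quad(j\ne k).
\end{equation}
The second formula records how $A_k'$ commutes with $A_j$. Finally, $\mu_k$ negates
the $k$th row and column of $B$, and for $i,j\ne k$ it sets
\begin{equation}\label{eq:mutB}
b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .
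\end{equation}

\begin{definition}
The \textbf{generalized quantum cluster algebra} of a seed is the $\wR$-subalgebra
of $F$ generated by the coefficients, the variables of all clusters obtained by
iterated mutation, and the inverses of the \textbf{frozen} variables $A_j$,
$j\notin J_0$.
\end{definition}

\section{Generalized quantum cluster algebra structures on reduced
L\^e--Roger--Yang skein algebras}\label{sec:main}

We now prove Proposition~\ref{intro:seed} and Theorem~\ref{intro:main}. The matrix
$B^\Delta$ is treated in \S\ref{sec:matrix}, the rest of the seed in
\S\ref{sec:seed}, and the equality of algebras in \S\ref{sec:equality}.

\subsection{The extended exchange matrix}\label{sec:matrix}
The exchangeable indices of a quasi-triangulation $\Delta$ are its interior arcs.
They are of three kinds, and carry the following data.
\[
\begin{array}{l|cccc}
\text{kind of }\gamma&\ell_\gamma&s_\gamma&w_\gamma=\ell_\gamma/s_\gamma&\mathbf h_\gamma\\\hline
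\text{ordinary}&1&1&1&(1,1)\\
\text{enclosing just an interior puncture }p&2&1&2&(1,\alpha_p,1)\\
\text{pending}&1&2&1/2&(1,1)
\end{array}
\]
For a boundary edge put $s_\gamma=1$. We identify each side $\hat\gamma$ of a
triangle with the vector $s_\gamma\be_\gamma\in\mathbb Z^\Delta$, as suggested by
\eqref{eq:square}. For vectors $x,y$, let $x\wedge y$ be the matrix
$(x_iy_j-y_ix_j)$. Define
\[
\Omega^\Delta=\sum_{(x,y,z)}(x\wedge y+y\wedge z+z\wedge x),\qquad
b^\Delta_{\beta\gamma}=w_\gamma\,\Omega^\Delta_{\beta\gamma},
\]
where the sum runs over the triangles, with sides listed clockwise.

A corner at which $\beta$ is immediately clockwise from $\gamma$ contributes
$s_\beta\ell_\gamma$ to $b^\Delta_{\beta\gamma}$, and a corner of the opposite kind
contributes $-s_\beta\ell_\gamma$. So $B^\Delta=(b^\Delta_{\beta\gamma})$ is the
matrix of \cite[\S4.1]{HW}. With $A^\Delta=(A_\gamma)$ and
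$\mathbf h^\Delta=(\mathbf h_\gamma)$, this completes the definition of
$\mathbf s(\Delta)$.

Fix an interior arc $\alpha\in\Delta$, and drop the subscript from
$\ell_\alpha,s_\alpha,w_\alpha$. Let the flip at $\alpha$ produce the arc $\alpha'$
and the quasi-triangulation $\Delta'$. We use the same index for $\alpha$ and
$\alpha'$.

Two consecutive sides of a polygon in $\fS$ are never glued to each other, since
the corner between them would then close up to a marked point in the interior. In
particular $\hat\alpha$ borders two distinct regions. They form a square if
$\alpha$ is ordinary, and a bigon with one hole otherwise; see
Figure~\ref{fig:flips}. In each case we obtain a $2n$-gon, where $n=2/(\ell s)$.
Label its sides $x_1,y_1,\dots,x_n,y_n$ clockwise, so that its triangles are
\[
(\hat\alpha,x_i,y_i)\ \text{ in }\Delta,\qquad
(\hat\alpha',y_i,x_{i+1})\ \text{ in }\Delta'\qquad(i\in\mathbb Z/n).
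\]
The arcs $\alpha$ and $\alpha'$ are of the same kind and have the same string. Put
$\bx=\sum x_i$ and $\by=\sum y_i$. Every $x_i$ is consecutive to every $y_j$, so
$\bx$ and $\by$ have disjoint supports. Neither support contains $\alpha$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\draw[thick] (0,2)--(2,0);
\draw[white,line width=6pt] (0.7,0.7)--(1.3,1.3);
\draw[thick] (0,0)--(2,2);
\draw (0,0) rectangle (2,2);
\node[above] at (1,2) {$x_1$}; \node[right] at (2,1) {$y_1$};
\node[below] at (1,0) {$x_2$}; \node[left] at (0,1) {$y_2$};
\node at (1.7,0.6) {$\alpha$}; \node at (1.7,1.35) {$\alpha'$};
\foreach \p in {(0,0),(2,0),(0,2),(2,2)} \fill \p circle (1.6pt);
\begin{scope}[xshift=5cm]
\draw[thick] (0,0) .. controls (-1.3,1.9) and (1.3,1.9) .. (0,0);
\draw[white,line width=5pt] (0,2) .. controls (-1.3,0.1) and (1.3,0.1) .. (0,2);
\draw[thick] (0,2) .. controls (-1.3,0.1) and (1.3,0.1) .. (0,2);
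\draw (0,1) circle (1);
\node at (0,1) {$p$};
\node[left] at (-1,1) {$x_1$}; \node[right] at (1,1) {$y_1$};
\node at (0.48,0.4) {$\alpha$}; \node at (0.52,1.55) {$\alpha'$};
\fill (0,0) circle (1.6pt); \fill (0,2) circle (1.6pt);
\end{scope}
\begin{scope}[xshift=9cm]
\draw (0,1) circle (1);
\draw[thick] (0,0)--(0,0.7); \draw[thick] (0,2)--(0,1.2);
\draw (0,1) circle (0.2); \node at (0,1) {$v$};
\node[left] at (-1,1) {$x_1$}; \node[right] at (1,1) {$y_1$};
\node[right] at (0,0.4) {$\alpha$}; \node[right] at (0,1.6) {$\alpha'$};
\fill (0,0) circle (1.6pt); \fill (0,2) circle (1.6pt);
\end{scope}
\end{tikzpicture}
\caption{The diagram $\alpha'/\alpha$ for the three kinds of flip. Vertices of the
polygon may coincide in $\fS$.}
\label{fig:flips}
\end{figure}

\begin{lemma}\label{lem:matrix}
The column of $B^\Delta$ at $\alpha$ is $b_\alpha=\ell(\by-\bx)$, and
$B^{\Delta'}=\mu_\alpha(B^\Delta)$.
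\end{lemma}

\begin{proof}
Let $\Omega_0$ be the contribution of the triangles outside the polygon. Then
\begin{align*}
\Omega^\Delta&=\Omega_0+s\be_\alpha\wedge(\bx-\by)+\textstyle\sum_i x_i\wedge y_i,\\
\Omega^{\Delta'}&=\Omega_0-s\be_\alpha\wedge(\bx-\by)+\textstyle\sum_i y_i\wedge x_{i+1}.
\end{align*}
Only the middle terms involve $\alpha$. This gives the formula for $b_\alpha$, and
shows that the row and column of $\alpha$ change sign. The other entries of
$\Omega$ change by
\[
\textstyle\sum_i y_i\wedge(x_i+x_{i+1})=\frac2n\,\by\wedge\bx=\ell s\,\by\wedge\bx .
\]
We have $b_{\beta\alpha}=\ell(\by-\bx)_\beta$ and
$b_{\alpha\gamma}=w_\gamma s(\bx-\by)_\gamma$. As the supports of $\bx$ and $\by$
are disjoint, the change in $b_{\beta\gamma}$ prescribed by \eqref{eq:mutB} is
$w_\gamma\ell s(\by\wedge\bx)_{\beta\gamma}$, as required.
\end{proof}

\subsection{Generalized quantum seeds and mutation}\label{sec:seed}
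We keep the notation above, and write $h_r=h_{\alpha,r}$. By
Lemma~\ref{lem:matrix}, the vectors in \eqref{eq:mutA} are
$c_r=r\by+(\ell-r)\bx$. They are distinct, and $c_\ell-c_0=b_\alpha$.

\begin{lemma}\label{lem:local}
For the three kinds of arc, respectively,
\[
\val{\alpha'/\alpha}=
\begin{cases}
q^{-1}A(\bx)+qA(\by),\\
q^{-2}A(2\bx)+\alpha_pA(\bx+\by)+q^{2}A(2\by),\\
q^{-1/2}A(\bx)+q^{1/2}A(\by).
\end{cases}
\]
\end{lemma}

\begin{proof}
Apply (P2) in Figure~\ref{fig:flips}, and evaluate unions of sides by
Lemma~\ref{lem:monomials}. The first formula is (R1), and the third is (R3). In the
second there are two crossings. Two left smoothings give two copies of $y_1$, and
two right smoothings give two copies of $x_1$. One mixed smoothing gives
$x_1\cup y_1\cup\alpha_p$. The other gives two arcs that cut off empty monogons, so
it contributes zero. The rules (P2) hold whether or not the vertices are distinct
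in $\fS$.
\end{proof}

\begin{proposition}\label{prop:seed}
The skew field $F=F_\Delta$ does not depend on $\Delta$. The quadruple
$\mathbf s(\Delta)$ is a generalized quantum seed in $F$, with
$d_\alpha=4w_\alpha$, and $\mathbf s(\Delta')=\mu_\alpha(\mathbf s(\Delta))$.
\end{proposition}

\begin{proof}
First take $R=\mathbb Z[q^{\pm1/2}]$. By (P1) and Lemma~\ref{lem:local}, there are
integers $t_r$ with
\begin{equation}\label{eq:exchange}
A_{\alpha'}A_\alpha=\sum_{r=0}^{\ell}q^{t_r/2}h_rA(c_r),\qquad t_\ell-t_0=4w .
\end{equation}
The element
\[
A_\alpha A_{\alpha'}A_\alpha
=\sum_r q^{(t_r-\Lambda(c_r,\be_\alpha))/2}\,h_rA(c_r+\be_\alpha)
\]
is reflection invariant, and so are the $h_r$ and the monomials. By
Lemma~\ref{lem:monomials},
\begin{equation}\label{eq:diag}
\Lambda(c_r,\be_\alpha)=t_r\qquad\text{for all }r.
\end{equation}
Now let $\beta\in\Delta\setminus\{\alpha\}$. Then $A_\beta$ $q$-commutes with both
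$A_{\alpha'}$ and $A_\alpha$. Commute it past each side of \eqref{eq:exchange} and
compare coefficients, to get
\begin{equation}\label{eq:offdiag}
\Lambda(c_r,\be_\beta)=\Lambda^{\Delta'}_{\alpha'\beta}+\Lambda^\Delta_{\alpha\beta}
\qquad\text{for all }r.
\end{equation}
Subtracting the case $r=0$ from the case $r=\ell$ in \eqref{eq:diag} and
\eqref{eq:offdiag} gives
\[
\Lambda(b_\alpha,\be_\alpha)=4w,\qquad\Lambda(b_\alpha,\be_\beta)=0 .
\]
Since $\alpha$ was arbitrary, $B^\Delta$ is compatible with $\Lambda^\Delta$. The
case $r=0$ of \eqref{eq:offdiag} is the mutation rule for $\Lambda$.

These statements about integers do not involve $R$, and \eqref{eq:exchange}
specializes to every $R$. Multiply it on the right by $A_\alpha^{-1}$ and use
\eqref{eq:diag}. The result is
\[
A_{\alpha'}=\sum_r h_rA(c_r-\be_\alpha),
\]
which is the mutation rule for the cluster. It shows that
$F_{\Delta'}\subset F_\Delta$, so by (F5) all these skew fields coincide.
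Lemma~\ref{lem:matrix} supplies the divisibility condition and the mutation rule
for $B$.
\end{proof}

Let $\cA=\cA_q(\fS)\subset F$ be the algebra of these seeds, with the convention of
Remark~\ref{rem:conventions}.

\begin{corollary}\label{cor:bij}
The maps $\gamma\mapsto A_\gamma$ and $\Delta\mapsto A^\Delta$ give the bijections
{\rm(a)}, {\rm(b)} and {\rm(d)} of Theorem~\ref{intro:main}, and the coefficients
are the distinct elements $\alpha_p$. In particular $\cA\subset\rdS$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:seed} and (F5), the seeds obtained by mutation are exactly
the $\mathbf s(\Delta)$, and every admissible arc occurs in one of them. Each
interior puncture lies in a monogon cut off by an arc of $\Delta$. This arc is
interior unless the component is a once-punctured monogon, so every $\alpha_p$ is a
coefficient. Injectivity follows from (P3).
\end{proof}

\subsection{The equality $\rdS=\cA_q(\fS)$}\label{sec:equality}
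Call an embedded arc \textbf{essential} if it has an end at a marked point. Its
value is $0$, $A_\gamma$ or $A_\gamma^2$ for an admissible arc $\gamma$, and so lies
in $\cA$. The other components of a simple positive diagram are loops and
\textbf{circle arcs}, which join two distinct boundary circles. We obtain these
from products of two essential arcs.

\begin{lemma}\label{lem:collar}
Let $P$ and $Q$ be disjoint embedded paths with ends on $\partial\fS$, and let
$\gamma$ be a loop or a circle arc. Number the ends on each boundary edge from left
to right. Then $\val\gamma\in\cA$ in each of the following situations.
\begin{enumerate}[label={\rm(\roman*)}]
\item Each edge that meets $P\cup Q$ contains one end of $P$ and one end of $Q$,
and joining the two ends on each such edge gives $\gamma$.
\item The four ends lie on one edge in the order $PQPQ$, and joining $1$ to $2$ and
$3$ to $4$ gives $\gamma$.
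\item The four ends lie on one edge in the order $PPQQ$, and joining $1$ to $4$ and
$2$ to $3$ gives $\gamma$. The loops $\gamma'$ and $\gamma''$ obtained by closing up
$P$ and $Q$ lie in $\cA$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.62,yscale=0.85,font=\small]
\foreach \sh/\Ps/\Qs/\lab in {0/{1.5}/{3.5}/i, 6.5/{1,3}/{2,4}/ii, 13/{1,2}/{3,4}/iii}{
\begin{scope}[shift={(\sh,0)}]
\foreach \x in \Qs {\draw[thick] (\x,2) node[above]{$Q$} -- (0,0);}
\foreach \x in \Ps {\draw[white,line width=4pt] (\x,2) -- (5,0);}
\foreach \x in \Ps {\draw[thick] (\x,2) node[above]{$P$} -- (5,0);}
\draw[very thick] (0,0)--(5,0);
\node at (0,0) {$\bullet$}; \node at (5,0) {$\bullet$};
\node[below] at (2.5,0) {(\lab)};
\end{scope}}
\end{tikzpicture}
\caption{The diagram $P^*/Q^*$ in a collar of a boundary edge. In (i) the letters
may be interchanged.}
\label{fig:collar}
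\end{figure}

\begin{proof}
On each edge, take the path that owns the leftmost end and slide its ends to the
right endpoint of the edge. Slide the ends of the other path to the left endpoint.
This produces essential arcs $P^*$ and $Q^*$, which cross only in collars of the
edges, as in Figure~\ref{fig:collar}. By (P1), $\val{P^*/Q^*}\in\cA$.

Expand all crossings by (R1); each coefficient is a power of $q$. Call a smoothing
\emph{vertical} if both strands continue downwards, and \emph{horizontal}
otherwise. We claim that the term with all smoothings horizontal is $\gamma$
together with one or two boundary arcs, and that every other term lies in $\cA$.
The $A_e$ are invertible in $\cA$, so the claim proves the lemma.

In (i), each collar contains one crossing. Smoothing it horizontally joins $P$ to
$Q$ and leaves a copy of the edge. Smoothing it vertically connects both $P$ and
$Q$ to marked points, and then every component is an essential arc.

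In (ii) and (iii), write $\sigma_j$ for a crossing between positions $j$ and $j+1$.
Read downwards, the collar contains
\[
\sigma_1\sigma_3\sigma_2\quad\text{in (ii)},\qquad
\sigma_2\sigma_1\sigma_3\sigma_2\quad\text{in (iii)}.
\]
At the bottom, positions $1,2$ lead to the left endpoint and positions $3,4$ to the
right endpoint.

Suppose that $\sigma_1$ or $\sigma_3$ is smoothed vertically. Then end $1$ or end
$4$ runs straight to a marked point, so one of the two paths is part of an
essential arc. A loop that leaves the collar must then consist of the other path
with its two ends joined. In (ii) this is impossible, since the single end between
those two would have no partner. In (iii) such a loop is $\gamma'$ or $\gamma''$.
Loops inside the collar are scalars, so the term lies in $\cA$.

Suppose that $\sigma_1$ and $\sigma_3$ are both smoothed horizontally. If the last
$\sigma_2$ is vertical, two arcs cut off empty monogons and the term is zero. If it
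is horizontal, we get two copies of the edge. The rest of the diagram is $\gamma$
in (ii). In (iii) it is $\gamma$ if the first $\sigma_2$ is horizontal, and
$\gamma'\cup\gamma''$ otherwise. This proves the claim.
\end{proof}

\begin{proposition}\label{prop:loops}
The value of every embedded loop or circle arc $\gamma$ lies in $\cA$.
\end{proposition}

\begin{proof}
We work in the component containing $\gamma$. A \emph{tether} is an embedded path
that starts on a boundary edge, is transverse to $\gamma$, and ends on $\gamma$. To
\emph{pull} $\gamma$ along a tether, cut $\gamma$ wherever it meets the tether.
Then extend the loose ends back to the edge, parallel to the tether and without
crossings. In Cases 1--3 the tethers meet $\gamma$ only at their endpoints.

\textbf{Case 1.} \emph{$\gamma$ is a circle arc.} Pulling along one tether gives
situation (i) of Lemma~\ref{lem:collar}.

\textbf{Case 2.} \emph{$\gamma$ is a loop and there are at least two boundary
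edges.} Choose a tether from one edge. From another edge, follow a path until it
first meets $\gamma$ or the first tether. In the latter event, continue alongside
that tether to $\gamma$. Pulling along these two disjoint tethers gives situation
(i).

From now on there is only one boundary edge $e$.

\textbf{Case 3.} \emph{$\gamma$ is a nonseparating loop.} Cutting along $\gamma$
leaves a connected surface. It stays connected when cut along an arc between two
different boundary components. Hence there are disjoint tethers from $e$ that reach
$\gamma$ from opposite sides. Orient them away from $e$, and orient $\gamma$. Then
$\gamma$ passes one tether from left to right and the other from right to left. So
one of the two pieces of $\gamma$ has both ends on the left of the tethers, and the
other has both ends on the right. Pulling gives the order $PQPQ$, which is
situation (ii).

\textbf{Case 4.} \emph{$\gamma$ is a separating loop.} Let $S$ be the side of
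$\gamma$ that does not contain $e$. It contains no marked point. If $S$ is a disk
with at most one hole, then $\val\gamma$ is a scalar or some $\alpha_p$.

Otherwise choose an embedded arc $\tau\subset S$ with both ends on $\gamma$, as
follows. If $S$ has positive genus, take $\tau$ nonseparating in $S$. If $S$ has
genus zero, let $\tau$ divide its holes into two nonempty sets. The ends of $\tau$
cut $\gamma$ into two pieces, and closing these up along $\tau$ gives loops
$\gamma'$ and $\gamma''$. In positive genus both are nonseparating, so they lie in
$\cA$ by Case 3. In genus zero each bounds a disk with fewer holes, so they lie in
$\cA$ by induction on the number of holes.

Take a tether that runs outside $S$ from $e$ to one end of $\tau$, and then follows
$\tau$. The loop $\gamma$ passes it twice, in opposite directions. As in Case 3,
one piece of $\gamma$ has both ends on the left of the tether, and the other has
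both ends on its right. Pulling therefore gives the order $PPQQ$, with ends $2$ and
$3$ coming from the far end of $\tau$. Closing up $P$ and $Q$ gives $\gamma'$ and
$\gamma''$. This is situation (iii).
\end{proof}

\begin{theorem}\label{thm:main}
For every quasi-triangulable punctured surface, $\rdS=\cA_q(\fS)$ and
$F=\Frac(\rdS)$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:bij} gives $\cA\subset\rdS$. Conversely, $\cA$ contains the
value of every essential arc, and by Proposition~\ref{prop:loops} that of every
loop and circle arc. It therefore contains the value of every simple positive
diagram. It also contains the $A_e^{-1}$, so $\cA=\rdS$ by
Lemma~\ref{lem:positive}.

In particular $\rdS\subset F$. Every element of $F$ is both a left and a right
quotient of polynomials over $\mathcal R$ in the $A_\gamma$, $\gamma\in\Delta$.
These polynomials lie in $\rdS$, so $F=\Frac(\rdS)$.
\end{proof}

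\end{document}
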